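\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Existence of eigenvalues for complex potentials]{Existence of eigenvalues for Schr\"odinger operators with complex potentials beyond weak coupling}
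\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35J10, 35P15, 47A75, 47B28; Secondary: 35P20, 34L15}
\keywords{Bound state, complex-valued potential, strong coupling, Lieb--Thirring inequality, Weyl law, non-self-adjoint Schr\"odinger operator}

\begin{document}

\begin{abstract}
We prove existence theorems for discrete eigenvalues of Schr\"odinger operators $-\Delta-\beta V$ with complex potentials that require neither smallness nor smoothness. In every dimension, a bounded $L^p$-potential with a single non-vanishing high moment $\int V^n$ produces at least $c|\beta|^{d/2}$ eigenvalues as $\beta\to\infty$ along every ray but at most one. The same holds for $\beta\to+\infty$ if $V\neq0$ and $|\arg V|\le\pi/(2p)$, and this angle is optimal. On the line, every integrable $V\neq0$ with $|\Im V|\le\frac1{10}\Re V$ has an eigenvalue for all $\beta>0$. We also obtain a converse of the Frank--Laptev--Lieb--Seiringer inequality and a Weyl law for complex step potentials on arbitrary measurable sets.
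\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the Schr\"odinger operator
\[
H(V)=-\Delta-V\quad\text{in}\quad L^2(\R^d),
\]
where $V:\R^d\to\C$ is a finite sum of functions from spaces $L^p(\R^d)$ with
\begin{equation}\label{eq:class}
p\in[1,\infty)\ \text{ if } d=1,\qquad p\in(1,\infty)\ \text{ if } d=2,\qquad p\in[d/2,\infty)\ \text{ if } d\ge3 .
\end{equation}
Such a potential is relatively form compact. Thus $H(V)$ is defined by a closed sectorial form on $H^1(\R^d)$, and its spectrum in $\Omega:=\C\setminus[0,\infty)$ consists of isolated eigenvalues of finite algebraic multiplicity; see \cite[Lem.~4.2, App.~B]{Fr18}. We list them, with multiplicities, as $\lambda_j(V)$. An eigenvalue of $H(V)$ will always mean one of these.

There is an extensive theory of upper bounds on the size, the number and the moments of the $\lambda_j(V)$; see, e.g., \cite{AAD,DHK,Fr11,Fr18,FLS}. For real $W$ put $S_\gamma(W):=\tr H(W)_-^\gamma$. A basic result of Frank, Laptev, Lieb and Seiringer \cite{FLLS} is the comparison
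\begin{equation}\label{eq:FLLS}
\sum_j(\Re\lambda_j(V))_-^\gamma\le S_\gamma(\Re V),\qquad\gamma\ge1 .
\end{equation}

Much less is known about whether $H(V)$ has any eigenvalue at all. For real $V$ one trial function suffices, and a potential that is attractive somewhere binds once the coupling is large. For complex $V$ this fails: some non-zero potentials have no eigenvalue at any coupling \cite{Chr,Gas}. The available existence results treat weak coupling in $d=1,2$ \cite{BHSW}, extending Simon's theorem \cite{Sim76}, small perturbations of self-adjoint operators \cite{Wang}, and strong coupling when $V$ is locally close to a model potential \cite{AH,ABM,SS}. Eigenvalues are also known to exist for specially constructed potentials \cite{Bog,BC,BP,BS} and after random perturbations \cite{Sj19}.

The aim of this paper is to prove existence of eigenvalues under conditions on the \emph{values} of $V$ alone, both at strong coupling and at an arbitrary fixed coupling. For $s\in\R$ and $a\ge0$ we write
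\[
\ell_s(z):=\Re z+s\Im z,\qquad V_s:=\Re V+s\Im V,\qquad P(s,a):=\{z\in\C:\ell_s(z)<-a\}.
\]
The half-planes $P(s,a)$ with $a>0$ cover $\Omega$. Let $N(V;s,a)$ be the number of $\lambda_j(V)$ in $P(s,a)$. We say that $V$ \emph{binds at strong coupling} if there are $s\in\R$ and $a,c,C>0$ such that
\begin{equation}\label{eq:binds}
c\,t^{d/2}\le N(tV;s,ta)\le C\,t^{d/2}\qquad\text{for all sufficiently large } t>0 .
\end{equation}
This is the order of growth in Weyl's law for real potentials.

\begin{theorem}\label{thm:strong}
Let $d\ge1$, $1\le p<\infty$ and $V\in L^p(\R^d)\cap L^\infty(\R^d)$.
\begin{enumerate}
\item If
\[
\int_{\R^d}V(x)^n\dd x\neq0\quad\text{for some integer } n>\max\{p,\,2+d/2\},
\]
then $e^{i\theta}V$ binds at strong coupling for every $\theta\in(-\pi,\pi]$ with at most one exception.
\item If $V\neq0$ and $|\arg V|\le\frac{\pi}{2p}$ almost everywhere on $\{V\ne0\}$, then $V$ binds at strong coupling.
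\item The angle in \textup{(ii)} is optimal for all $d$ and $p$. For every $\vartheta>\frac\pi{2p}$ there is a non-zero $V\in L^p\cap L^\infty$ with $|\arg V|\le\vartheta$ such that $H(\beta V)$ has no eigenvalue for any $\beta\in\C$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The exceptional direction in Theorem~\ref{thm:strong}(i) occurs: take $V\ge0$ and $\theta=\pi$. The moment condition cannot be dropped, as Example~\ref{ex:none} shows.

(ii) For $p=1$, item (ii) states that every non-zero bounded integrable potential with $\Re V\ge0$ binds at strong coupling. This includes all purely imaginary ones.
\end{remark}

For complex multiples of a real potential we can say exactly which half-planes contain eigenvalues.

\begin{corollary}\label{cor:real}
Let $V=e^{i\theta}W$, where $W\in L^p\cap L^\infty$ is real and $1\le p<\infty$. Let $s\in\R$ and $a>0$.
\begin{enumerate}
\item If $a<\esssup V_s$, then \eqref{eq:binds} holds with some $c,C>0$.
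\item If $a\ge\esssup V_s$, then $N(tV;s,ta)=0$ for all $t>0$.
\end{enumerate}
In particular, $V$ binds at strong coupling unless it is real and non-positive.
\end{corollary}

If $\Im V$ takes few values, the limit distribution of the eigenvalues can be identified.

\begin{theorem}\label{thm:weyl}
Let $V\in L^p\cap L^\infty$, $1\le p<\infty$, and assume that the essential range of $\Im V$ has Lebesgue measure zero. Then for every $f\in C_c(\Omega)$
\[
\lim_{t\to\infty}t^{-d/2}\sum_jf\Big(\frac{\lambda_j(tV)}{t}\Big)=\frac1{(2\pi)^d}\int_{\R^{2d}}f\big(|\xi|^2-V(x)\big)\dd x\dd\xi .
\]
\end{theorem}

This applies to $i$ times the indicator function of any set of finite measure. For a ball, explicit computations in \cite{BP,BS} show that the Lieb--Thirring type sum
\[
t^{-m}\sum_j\dist(\lambda_j(tV),[0,\infty))^m\,|\lambda_j(tV)|^{-d/2}
\]
is unbounded. By Theorem~\ref{thm:weyl} it tends to infinity for every $m>0$ and every non-real $V$ covered there, because the phase space integral diverges. Cuenin and Frank \cite{CF} asked whether this effect is confined to specially chosen potentials.

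We turn to a fixed coupling. The next theorem is a converse of \eqref{eq:FLLS}. It gives a criterion for the existence of eigenvalues that involves only three self-adjoint operators, and so can be checked by variational methods.

\begin{theorem}\label{thm:lower}
Let $V$ be as in \eqref{eq:class}, $\gamma\ge2$ and $R>0$. Then
\begin{equation}\label{eq:lower}
S_\gamma(\Re V)\le\sum_j(\Re\lambda_j(V))_-^\gamma+\frac{S_\gamma(V_R)+S_\gamma(V_{-R})}{1+R^2}.
\end{equation}
In particular, $H(V)$ has an eigenvalue with negative real part whenever
\begin{equation}\label{eq:criterion}
S_\gamma(V_R)+S_\gamma(V_{-R})<(1+R^2)\,S_\gamma(\Re V).
\end{equation}
Moreover, if $V\in L^p$ with $p=\gamma+d/2$, then
\begin{equation}\label{eq:second}
0\le S_\gamma(\Re V)-\sum_j(\Re\lambda_j(V))_-^\gamma\le C_{\gamma,d}\,\|\Im V\|_{L^p}^2\,\|V\|_{L^p}^{p-2}.
\end{equation}
\end{theorem}

On the line, \eqref{eq:criterion} holds for all potentials with values in a fixed sector.

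\begin{theorem}\label{thm:line}
Let $d=1$, $p\ge\frac52$ and $\gamma=p-\frac12$. Put $\eta=\frac1{10}$ if $p=\frac52$ and $\eta=\frac1{7p}$ otherwise. If $V\in L^1(\R)+L^p(\R)$, $V\neq0$ and
\[
|\Im V|\le\eta\Re V,
\]
then $H(V)$ has an eigenvalue, and
\[
\tfrac1{21}\,S_\gamma(\Re V)\le\sum_j(\Re\lambda_j(V))_-^\gamma\le S_\gamma(\Re V).
\]
\end{theorem}

The assumptions are invariant under $V\mapsto tV$, $t>0$, so the theorem covers all couplings. The case $p=\frac52$ includes all potentials in $L^1(\R)$ or $L^2(\R)$. Two examples limit possible improvements.

\begin{example}\label{ex:none}
Let $0<\alpha<2$, write $x=(x_1,x')\in\R\times\R^{d-1}$, and put
\[
V(x)=(1-ix_1)^{-\alpha}\chi(x'),
\]
where $\chi$ is the indicator function of the unit ball ($\chi=1$ if $d=1$). Then $|\arg V|<\pi\alpha/2$, and $V\in L^p\cap L^\infty$ if $\alpha p>1$. The operator $H(\beta V)$ has no eigenvalue for any $\beta\in\C$; see Section~\ref{sec:ex1}. The mechanism is that of \cite{Chr,Gas}. Hence Theorem~\ref{thm:line} fails for $\eta>\tan\frac\pi{2p}$, and the order $1/p$ of $\eta$ is correct.
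\end{example}

\begin{example}\label{ex:two}
For every $\theta\in(\frac\pi4,\frac\pi2)$ there is a non-zero $V\in C_c^\infty(\R)$ with $|\arg V|\le\theta$ such that $H(V)$ has no eigenvalue; see Section~\ref{sec:ex2}. Yet $H(tV)$ has eigenvalues for small $t>0$ by \cite{BHSW}, and for large $t$ by Theorem~\ref{thm:strong}(ii). Thus the best constant $\eta$ for integrable potentials lies in $[\frac1{10},1]$. We have not determined it.
\end{example}

Let us compare these results with the weak coupling theory of Behrndt, Holzmann, Siegl and Weber \cite{BHSW}. Take a bounded, compactly supported $W\ge0$ with $U=\int W>0$. They show that $H(te^{i\theta}W)$ has an eigenvalue for all small $t>0$ precisely when $|\theta|\le\pi/2$ if $d=1$, and when $\theta=0$ if $d=2$. By Corollary~\ref{cor:real}, all directions $|\theta|<\pi$ bind for large $t$, in every dimension. By Theorem~\ref{thm:line}, a sector of directions independent of $W$ binds for all $t$ if $d=1$. Their result for $d=2$ shows that no such sector exists in the plane.

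Criterion \eqref{eq:criterion} detects this difference. For $d=2$ and real $b\to0+$ one has $\log S_2(bW)=-8\pi/(Ub)+\mathrm{const}+O(b)$ by \cite[Thm.~1.1]{BHSW}. So \eqref{eq:criterion} with $R=3$ holds for $V=\beta W$ if $\Re\beta>0$ is small and $|\Im\beta|\le U(\Re\beta)^2/40$. The exact region found in \cite{BHSW} has the same shape, with $4$ in place of $40$.

\subsection{Strategy of the proof}
We compare $H(V)$ with the self-adjoint operators $H(V_s)$ for all $s\in\R$ at once. In Section~\ref{sec:identity} we show that the deficits in the corresponding versions of \eqref{eq:FLLS} are the masses of the half-planes $P(s,a)$ under one positive measure $\omega$. For matrices this is known. The comparison of the eigenvalues with the trace of the Weyl calculus through a non-negative function appears in Long's work \cite[Sec.~2, App.~B]{Long}; see also Hein\"avaara \cite{Hei} and, for classical precursors, \cite{GK,Kah}. We prove the form that we need in the Appendix.

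Theorem~\ref{thm:lower} follows by covering one half-plane with two others. Theorem~\ref{thm:line} needs in addition a doubling property of $b\mapsto S_\gamma(bW)$, which we derive from a lemma of Hundertmark, Lieb and Thomas \cite{HLT}.

In Section~\ref{sec:limit} we pass to the strong coupling limit, using only the self-adjoint Weyl law. If there are too few eigenvalues, the phase space distribution equals $\frac12\Delta\omega$ off $[0,\infty)$. The positivity of $\omega$ controls its mass near the threshold. This forces an entire function built from the moments of $V$ to grow at most polynomially along the rays of a half-plane. The idea that a phase space distribution can force the presence of spectrum goes back to trace arguments for elliptic operators \cite{AM} and to Sj\"ostrand's lower bounds for resonances \cite{Sj97}. Theorem~\ref{thm:weyl} is an analogue of Tilli's theorem on Toeplitz matrices \cite{Til}. The main results are proved in Section~\ref{sec:proofs}.

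\subsection{Notations and conventions}
We write $x_\pm=\max\{\pm x,0\}$, and $|E|$ for the Lebesgue measure of a set $E$. Measures are non-negative Radon measures on $\Omega$, and vague convergence means convergence against $C_c(\Omega)$. Applied to a function or a measure on $\C\cong\R^2$, the symbol $\Delta$ denotes the planar Laplacian. The constant $C>0$ may vary from one occurrence to the next.

\section{A trace identity and eigenvalues in half-planes}\label{sec:identity}

For two measures $\nu,\omega$ and $s\in\R$, $a>0$, we set
\[
F[\nu,\omega](s,a):=\int(\ell_s+a)_-^2\dd\nu+(1+s^2)\,\omega(P(s,a)).
\]

\subsection{A compactness lemma}
The following lemma will be used for Galerkin approximations and again for the strong coupling limit.

\begin{lemma}\label{lem:compact}
Let $\Sigma\subset\C$ be a closed set that meets each $\overline{P(s,a)}$, $a>0$, in a compact set. Let $\nu_n,\omega_n$ be measures concentrated on $\Sigma$, and assume that
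\[
F[\nu_n,\omega_n](s,a)\to F(s,a)<\infty,\qquad s\in\R,\ a>0,
\]
where $F$ is continuous in $a$. Then a subsequence of $(\nu_n,\omega_n)$ converges vaguely. Every such limit $(\nu,\omega)$ is concentrated on $\Sigma$ and satisfies $F[\nu,\omega]=F$.
\end{lemma}

\begin{proof}
Both $\omega_n(P(s,a))$ and $a^2\nu_n(P(s,2a))$ are at most $F[\nu_n,\omega_n](s,a)$. The measures are therefore bounded on compact subsets of $\Omega$, and a subsequence converges vaguely. The limit is concentrated on the closed set $\Sigma$.

The restriction of $(\ell_s+a)_-^2$ to $\Sigma$ is continuous and has compact support in $\Omega$. Hence its $\nu_n$-integrals converge to its $\nu$-integral along the subsequence. It follows that
\[
\omega_n(P(s,a))\to D(a):=\frac1{1+s^2}\Big(F(s,a)-\int(\ell_s+a)_-^2\dd\nu\Big),
\]
and $D$ is continuous. Since $P(s,a)$ is open, $\omega(P(s,a))\le D(a)$. For $a'>a$ the set $\Sigma\cap\overline{P(s,a')}$ is a compact subset of $P(s,a)$, so $\omega(P(s,a))\ge D(a')$. Letting $a'\to a$ gives $\omega(P(s,a))=D(a)$.
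\end{proof}

\subsection{The identity for Schr\"odinger operators}

\begin{proposition}\label{prop:identity}
Let $V$ be as in \eqref{eq:class}, and let $\Sigma$ be the closure of the numerical range of the form of $H(V)$. There is a measure $\omega$, concentrated on $\Sigma$, such that for all $s\in\R$ and $a>0$
\begin{equation}\label{eq:identity}
\tr(H(V_s)+a)_-^2=\sum_j\big(\ell_s(\lambda_j(V))+a\big)_-^2+(1+s^2)\,\omega(P(s,a)).
\end{equation}
\end{proposition}

\begin{proof}
The operators $H(V_{s\pm1})$ are bounded from below, so $|\Im z|\le\ell_s(z)+C$ on $\Sigma$. Thus $\Sigma$ meets each $\overline{P(s,a)}$ in a compact set.

Choose increasing finite-dimensional subspaces $X_n\subset H^1(\R^d)$ with dense union. Equip $X_n$ with the scalar product of $L^2$, and let $T_n$ be the operator in $X_n$ that represents the restricted form of $H(V)$. Let $\nu_n$ be the counting measure of the eigenvalues of $T_n$ in $\Omega$. By Proposition~\ref{prop:matrix} there is a measure $\omega_n$ with
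\[
F[\nu_n,\omega_n](s,a)=\tr(\Re T_n+s\Im T_n+a)_-^2,
\]
and $\nu_n,\omega_n$ are concentrated on $\Sigma$.

The operator $\Re T_n+s\Im T_n$ represents the restricted form of $H(V_s)$. By the min-max principle the right-hand side therefore converges to $\tr(H(V_s)+a)_-^2$. This is a finite sum, and it is continuous in $a>0$. By Lemma~\ref{lem:galerkin}, $\nu_n$ converges vaguely to the counting measure of the $\lambda_j(V)$. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\section{Limit distributions in the strong coupling regime}\label{sec:limit}

Throughout this section $q\ge2+d/2$ is finite and $V\in L^q\cap L^\infty$.

\subsection{Limit pairs}
For $t>0$ let $\omega^{(t)}$ be a measure provided by Proposition~\ref{prop:identity} for the potential $tV$. For Borel sets $B\subset\Omega$ define
\begin{gather*}
\nu_t(B):=t^{-d/2}\,\#\{j:\lambda_j(tV)\in tB\},\qquad
\omega_t(B):=t^{-2-d/2}\,\omega^{(t)}(tB),\\
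\mu(B):=(2\pi)^{-d}\,\big|\{(x,\xi)\in\R^{2d}:|\xi|^2-V(x)\in B\}\big| .
\end{gather*}
All these measures are concentrated on
\[
\Sigma_V:=\{z\in\C:\dist(z,[0,\infty))\le\|V\|_{L^\infty}\}.
\]
The self-adjoint Weyl law \cite[Chap.~4]{FLW} states that for real, bounded $W$ with $W_+\in L^{2+d/2}$
\[
\lim_{t\to\infty}t^{-2-d/2}\tr(-\Delta-tW)_-^2=(2\pi)^{-d}\int_{\R^{2d}}(|\xi|^2-W(x))_-^2\dd x\dd\xi .
\]
Applying it to $W=V_s-a$ and using \eqref{eq:identity}, we obtain
\begin{equation}\label{eq:weyl}
\lim_{t\to\infty}F[\nu_t,\omega_t](s,a)=\int(\ell_s+a)_-^2\dd\mu<\infty,\qquad s\in\R,\ a>0 .
\end{equation}
Since $\nu_t(P(s,a))\le4a^{-2}F[\nu_t,\omega_t](s,a/2)$, the upper bound in \eqref{eq:binds} holds for all $s\in\R$ and $a>0$.

We call $(\nu,\omega)$ a \emph{limit pair} if it is the vague limit of $(\nu_t,\omega_t)$ along some sequence $t\to\infty$. By Lemma~\ref{lem:compact} every sequence $t\to\infty$ has a subsequence that yields a limit pair, and every limit pair satisfies
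\begin{equation}\label{eq:limit}
\int(\ell_s+a)_-^2\dd\mu=\int(\ell_s+a)_-^2\dd\nu+(1+s^2)\,\omega(P(s,a)),\qquad s\in\R,\ a>0 .
\end{equation}

\begin{lemma}\label{lem:laplace}
Let $(\nu,\omega)$ be a limit pair. If $\varphi\in C^\infty(\C)$ vanishes outside $P(s,a)$ for some $s\in\R$ and $a>0$, then
\begin{equation}\label{eq:laplace}
\int\varphi\dd\mu=\int\varphi\dd\nu+\frac12\int\Delta\varphi\dd\omega .
\end{equation}
In particular, $\mu-\nu=\frac12\Delta\omega$ in the sense of distributions on $\Omega$.
\end{lemma}

\begin{proof}
Let $\Lambda(\varphi)$ be the difference of the two sides of \eqref{eq:laplace}. Let $f\in C^\infty(\R)$ vanish on $[-a/2,\infty)$. Then
\[
f(u)=-\frac12\int_0^\infty f'''(-b)\,(u+b)_-^2\dd b,\qquad
f''(u)=-\int_0^\infty f'''(-b)\,\mathbf 1_{\{u<-b\}}\dd b .
\]
Integrate \eqref{eq:limit}, with parameters $(\sigma,b)$, against $-\frac12f'''(-b)\dd b$. All terms vanish for large $b$, and $\Delta(f\circ\ell_\sigma)=(1+\sigma^2)f''\circ\ell_\sigma$. We obtain $\Lambda(f\circ\ell_\sigma)=0$ for every $\sigma\in\R$.

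Since $\Im z$ is bounded on $\Sigma_V$, the supports of $f\circ\ell_\sigma$ for $\sigma$ near $s$ meet $\Sigma_V$ inside a fixed compact subset of $\Omega$. We may thus differentiate $k$ times at $\sigma=s$, which gives
\[
\Lambda\big((\Im z)^k\,f^{(k)}\circ\ell_s\big)=0 .
\]
Every smooth $g$ that vanishes on $[-a/2,\infty)$ is of the form $f^{(k)}$. Hence $\Lambda(Q\cdot g\circ\ell_s)=0$ for all such $g$ and all polynomials $Q$ in $\ell_s(z)$ and $\Im z$. Choose $g=1$ on $(-\infty,-a]$, so that $\varphi=\varphi\cdot g\circ\ell_s$, and approximate $\varphi$ by polynomials in $C^2$ on a large disc. This proves \eqref{eq:laplace}. The last claim follows with a partition of unity.
\end{proof}

\subsection{Growth of the moment generating function}
Define
\[
L(\tau):=\sum_{n>q}\frac{\tau^n}{n!}\int_{\R^d}V(x)^n\dd x,\qquad\tau\in\C .
\]
This is an entire function of exponential type, because $|\int V^n|\le\|V\|_{L^\infty}^{n-q}\|V\|_{L^q}^q$. Put $E(\tau):=\{x:|\tau V(x)|>1\}$. For $u\in\C$ we have $|\sum_{n>q}u^n/n!|\le e|u|^q$ if $|u|\le1$, and $|\sum_{n\le q}u^n/n!|\le e|u|^q$ if $|u|>1$. Consequently,
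\begin{equation}\label{eq:LE}
\Big|L(\tau)-\int_{E(\tau)}e^{\tau V}\dd x\Big|+|E(\tau)|\le C|\tau|^q,\qquad\tau\in\C .
\end{equation}

The next proposition is the central step in the proof of Theorem~\ref{thm:strong}.

\begin{proposition}\label{prop:growth}
Let $s\in\R$, $a\ge0$ and $\tau=1-is$. If some limit pair satisfies $\nu(P(s,a))=0$, then
\begin{equation}\label{eq:growth}
|L(r\tau)|\le C\,r^qe^{ra},\qquad r\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Note that $\ell_s(z)=\Re(\tau z)$. Fix a smooth $g:\R\to[0,1]$ with $g=1$ on $(-\infty,-3]$ and $g=0$ on $[-2,\infty)$. For $r\ge1$ consider
\[
\varphi(z):=g\big(r(\ell_s(z)+a)\big)\,e^{-r\tau z}.
\]
This function vanishes outside $P(s,a+1/r)$, so Lemma~\ref{lem:laplace} gives
\[
\int\varphi\dd\mu=\frac12\int\Delta\varphi\dd\omega .
\]

We first estimate the right-hand side. As $e^{-r\tau z}$ is harmonic, $\Delta\varphi$ is supported in the strip $-3\le r(\ell_s+a)\le-2$. This strip lies in $P(s,1/r)$, and $|\Delta\varphi|\le Cr^2e^{ra}$ there. By \eqref{eq:limit},
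\[
\omega(P(s,1/r))\le\int(\ell_s+1/r)_-^2\dd\mu=C\int_{\R^d}(V_s-1/r)_+^{2+d/2}\dd x\le C\,r^{q-2-d/2}.
\]
Since $\omega$ is a positive measure, we conclude that
\begin{equation}\label{eq:rhs}
\Big|\int\varphi\dd\mu\Big|\le C\,r^{q-d/2}e^{ra}.
\end{equation}

Next we evaluate the left-hand side. Put $E=E(r\tau)$. If $x\notin E$, then $\ell_s(|\xi|^2-V(x))\ge-1/r$, and so $\varphi(|\xi|^2-V(x))=0$ for all $\xi$. Let $x\in E$. Without the cut-off the $\xi$-integral is Gaussian:
\[
(2\pi)^{-d}\int_{\R^d}e^{-r\tau(|\xi|^2-V(x))}\dd\xi=(4\pi r\tau)^{-d/2}e^{r\tau V(x)}.
\]
With $B:=r(V_s(x)-a)\le|r\tau V(x)|$, the cut-off changes this value by at most
\[
r^{-d/2}e^{ra}\int_{|\xi|^2\ge B-3}e^{B-|\xi|^2}\dd\xi
\le C\,r^{-d/2}e^{ra}(1+B_+)^{d/2}\le C\,r^{-d/2}e^{ra}\,|r\tau V(x)|^q .
\]
For the first inequality, split the integral at $|\xi|^2=2B_+$. For the second, use $|r\tau V(x)|>1$ and $q\ge d/2$. Integration over $E$ yields
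\[
\Big|\int\varphi\dd\mu-(4\pi r\tau)^{-d/2}\int_Ee^{r\tau V}\dd x\Big|\le C\,r^{q-d/2}e^{ra}.
\]
Together with \eqref{eq:rhs} and \eqref{eq:LE} this proves \eqref{eq:growth}.
\end{proof}

\begin{corollary}\label{cor:growth}
\begin{enumerate}
\item If $V$ does not bind at strong coupling, then $L(r\tau)=O(r^q)$ as $r\to\infty$ for every $\tau$ with $\Re\tau>0$.
\item If $a>0$ and $\limsup_{r\to\infty}r^{-1}\log|L(r(1-is))|>a$, then \eqref{eq:binds} holds for these $s$ and $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that the upper bound in \eqref{eq:binds} always holds.

(i) Fix $s\in\R$. For each $k\ge1$ the lower bound in \eqref{eq:binds} fails with $a=1/k$. So there is $t_k\ge k$ with $\nu_{t_k}(P(s,1/k))<1/k$. A limit pair along a subsequence satisfies $\nu(P(s,0))=0$, and Proposition~\ref{prop:growth} applies with $a=0$.

(ii) If the lower bound in \eqref{eq:binds} fails, some limit pair has $\nu(P(s,a))=0$. Then \eqref{eq:growth} contradicts the assumption.
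\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Sections~\ref{sec:p1}--\ref{sec:p3} we use the notation of Section~\ref{sec:limit} with $q=\max\{p,2+d/2\}$.

\subsection{Proof of Theorem~\ref{thm:strong}}\label{sec:p1}

\subsubsection{Proof of \textup{(i)}}
Passing from $V$ to $e^{i\theta}V$ replaces $L(\tau)$ by $L(e^{i\theta}\tau)$. Suppose that two different directions $\theta_1,\theta_2$ do not bind. By Corollary~\ref{cor:growth}(i), $L(\tau)=O(|\tau|^q)$ along each ray in the two open half-planes $\Re(e^{-i\theta_k}\tau)>0$, $k=1,2$. These half-planes are different, so finitely many of the rays divide $\C$ into sectors of opening less than $\pi$. By Lemma~\ref{lem:entire}(i), $L$ is a polynomial of degree at most $q$. Its Taylor series contains only powers $n>q$, so $L=0$. Thus $\int V^n=0$ for all $n>q$, contrary to the assumption.

\subsubsection{Proof of \textup{(ii)}}
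Suppose that $V$ does not bind at strong coupling. Then $L(\tau)=O(|\tau|^q)$ along the rays $\arg\tau=\pm\pi/3$. Since $\Re V\ge0$, the same bound holds on the negative half-line by \eqref{eq:LE}. As above, $\int V^n=0$ for all integers $n>q$.

Using the principal branch of the power, define
\[
M(\zeta):=\int_{\{V\neq0\}}V(x)^\zeta\dd x,\qquad\Re\zeta\ge p .
\]
This function is continuous, it is holomorphic for $\Re\zeta>p$, and
\[
|M(\zeta)|\le\|V\|_{L^p}^p\,\|V\|_{L^\infty}^{\Re\zeta-p}\,e^{\pi|\Im\zeta|/2}.
\]
It vanishes at all large integers, so $M=0$ by Lemma~\ref{lem:entire}(iii). Now $\Re V^p\ge0$ by assumption, and $M(p)=0$ forces $V^p$ to be purely imaginary. But then $M(2p)=-\int|V|^{2p}\neq0$, a contradiction.

\subsubsection{Proof of \textup{(iii)}}
Use Example~\ref{ex:none} with $1/p<\alpha<\min\{2,2\vartheta/\pi\}$. \qed

\subsection{Proof of Corollary~\ref{cor:real}}
Every eigenvalue $\lambda$ of $H(tV)$ lies in the numerical range, so $\ell_s(\lambda)\ge-t\esssup V_s$. This gives (ii).

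For (i), let $L_W$ be the moment generating function of $W$ and put $\tau'=e^{i\theta}(1-is)$. Then $L(r(1-is))=L_W(r\tau')$ and $V_s=(\Re\tau')W$. Replacing $(W,\theta)$ by $(-W,\theta+\pi)$ if necessary, we may assume that $\Re\tau'>0$. Then $w:=\esssup W$ is positive and $\esssup V_s=w\Re\tau'$.

By \eqref{eq:LE} we have $r^{-1}\log|L_W(r)|\to w$ and $L_W(\pm ir)=O(r^q)$ as $r\to\infty$. Hence the set $K$ that Lemma~\ref{lem:entire}(ii) associates with $L_W$ is a real interval with maximum $w$. Therefore
\[
\limsup_{r\to\infty}r^{-1}\log|L_W(r\tau')|=w\Re\tau'>a,
\]
and Corollary~\ref{cor:growth}(ii) applies. Finally, unless $V$ is real and non-positive, there is an $s$ with $\esssup V_s>0$. \qed

\subsection{Proof of Theorem~\ref{thm:weyl}}\label{sec:p3}
It suffices to show that $\nu=\mu$ for every limit pair. Let $Y$ be the essential range of $-\Im V$. It is a compact null set, and it contains $0$ because $V\in L^p$. The measure $\mu$ is concentrated on
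\[
Z:=\{z\in\C:\Re z\ge-\|V\|_{L^\infty},\ \Im z\in Y\}.
\]
This closed set has area zero and contains $[0,\infty)$. Its complement is connected, since each of its points can be moved horizontally into the half-plane $\Re z<-\|V\|_{L^\infty}$.

By Lemma~\ref{lem:laplace}, $\Delta\omega=2(\mu-\nu)$ in $\Omega$. Thus $\omega$ is locally the sum of a logarithmic potential and a harmonic function. In particular, it has a density. On $\C\setminus Z$ we have $\Delta\omega\le0$, so the density can be chosen superharmonic there. It is non-negative and vanishes outside $\Sigma_V$. By the minimum principle it vanishes on all of $\C\setminus Z$. Hence $\omega=0$ and $\nu=\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Since $\ell_0=\frac12(\ell_R+\ell_{-R})$, we have
\[
P(0,a)\subset P(R,a)\cup P(-R,a).
\]
Apply \eqref{eq:identity} with $s=0$ and with $s=\pm R$. This gives, for $a>0$,
\begin{align*}
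\tr(H(\Re V)+a)_-^2-\sum_j(\Re\lambda_j(V)+a)_-^2&=\omega(P(0,a))\\
&\le\frac1{1+R^2}\sum_\pm\tr(H(V_{\pm R})+a)_-^2 .
\end{align*}
Move the sum over $j$ to the right-hand side. For $\gamma=2$, let $a\to0$ and use monotone convergence. For $\gamma>2$, integrate against $a^{\gamma-3}\dd a$, noting that $\int_0^\infty(u+a)_-^2a^{\gamma-3}\dd a$ is a constant multiple of $u_-^\gamma$. This proves \eqref{eq:lower}, and the criterion \eqref{eq:criterion} follows.

The first inequality in \eqref{eq:second} is \eqref{eq:FLLS}. For the second we may assume $\Im V\neq0$ and choose $R=\|V\|_{L^p}/\|\Im V\|_{L^p}$. Then $\|V_{\pm R}\|_{L^p}\le2\|V\|_{L^p}$. The Lieb--Thirring inequality $S_\gamma(W)\le L_{\gamma,d}\|W\|_{L^p}^p$, see \cite[Chap.~4]{FLW}, gives the claim with $C_{\gamma,d}=2^{p+1}L_{\gamma,d}$. \qed

\subsection{Proof of Theorem~\ref{thm:line}}
We need the following doubling property, which is specific to one dimension.

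\begin{lemma}\label{lem:doubling}
Let $\gamma\ge2$ and $0\le W\in L^1(\R)+L^{\gamma+1/2}(\R)$. Then $S_\gamma(W)<\infty$ and
\[
S_\gamma(bW)\le3\,b^{2\gamma}S_\gamma(W),\qquad b\ge1 .
\]
\end{lemma}

\begin{proof}
The functional $S_\gamma$ is convex. It is finite on $L^{\gamma+1/2}(\R)$ and on $L^1(\R)$ by the Lieb--Thirring inequalities with exponents $\gamma$ and $\frac12$; see \cite{FLW,HLT}. Hence $G(b):=S_\gamma(bW)$ is finite, convex and continuous for $b>0$. For $b\le1$ we have $H(bW)\ge bH(W)$, and so $G(b)\le b^\gamma G(1)$. It follows that
\begin{equation}\label{eq:I}
I(b):=\int_0^bG(c)\frac{\mathrm dc}{c^2}\quad\text{is finite and satisfies}\quad I(1)\le\frac{G(1)}{\gamma-1}.
\end{equation}

For $\kappa>0$ let $K(\kappa)$ be the compact non-negative operator with kernel
\[
(2\kappa)^{-1}W(x)^{1/2}e^{-\kappa|x-y|}W(y)^{1/2}.
\]
By the Birman--Schwinger principle, the number $n(c,\kappa)$ of eigenvalues of $H(cW)$ below $-\kappa^2$ equals the number of eigenvalues of $K(\kappa)$ above $1/c$. Therefore
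\[
J(b,\kappa):=\tr\big(K(\kappa)-1/b\big)_+=\int_0^bn(c,\kappa)\frac{\mathrm dc}{c^2},\qquad
I(b)=2\gamma\int_0^\infty\kappa^{2\gamma-1}J(b,\kappa)\dd\kappa .
\]

We now use an observation from \cite{HLT}. Let $\rho>1$. The function $e^{-(\kappa-\kappa/\rho)|x|}$ is the Fourier transform of a probability measure. Hence $\kappa K(\kappa)$ is an average of the operators $e^{ikx}(\kappa/\rho)K(\kappa/\rho)e^{-ikx}$, $k\in\R$. The functional $A\mapsto\tr(A-\kappa/b)_+$ is unitarily invariant. It is also the supremum of the affine functionals $\tr\Pi(A-\kappa/b)$ over finite rank orthogonal projections $\Pi$. Thus
\[
J(b,\kappa)\le\rho^{-1}J(b/\rho,\kappa/\rho),
\]
and integration in $\kappa$ gives $I(b)\le\rho^{2\gamma-1}I(b/\rho)$.

So $b^{1-2\gamma}I(b)$ is non-increasing. Differentiating, and then using this monotonicity and \eqref{eq:I}, we find for $b\ge1$
\[
G(b)=b^2I'(b)\le(2\gamma-1)\,b\,I(b)\le(2\gamma-1)\,b^{2\gamma}I(1)\le\frac{2\gamma-1}{\gamma-1}\,b^{2\gamma}G(1).
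\]
The last fraction is at most $3$.
\end{proof}

Let $V$ be as in Theorem~\ref{thm:line} and put $W=\Re V$. Since $W\ge0$, $W\neq0$ and $d=1$, the operator $H(W)$ has a negative eigenvalue. Thus $0<S_\gamma(W)<\infty$. As $V_{\pm R}\le(1+R\eta)W$, Lemma~\ref{lem:doubling} and \eqref{eq:lower} give
\[
\sum_j(\Re\lambda_j(V))_-^\gamma\ge\Big(1-\frac{6(1+R\eta)^{2\gamma}}{1+R^2}\Big)S_\gamma(W).
\]
If $p=\frac52$, take $R=10$. The bracket then equals $\frac5{101}>\frac1{21}$. Otherwise take $R=7$. Then $(1+1/p)^{2\gamma}<e^2$, and the bracket exceeds $1-6e^2/50>\frac1{10}$. The upper bound is \eqref{eq:FLLS}. \qed

\subsection{Details on Example~\ref{ex:none}}\label{sec:ex1}
Fix $\beta\in\C$, $z\in\Omega$ and an integer $m>\max\{2,d/2,1/\alpha\}$. For $\Im\zeta>-1$ set
\[
V^{(\zeta)}(x):=V(x_1+\zeta,x'),\qquad K_\zeta:=\beta V^{(\zeta)}(-\Delta-z)^{-1}.
\]
The map $\zeta\mapsto V^{(\zeta)}$ is holomorphic with values in $L^m(\R^d)$, and $\|V^{(\zeta)}\|_{L^m}\to0$ as $\Im\zeta\to\infty$. By the Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Sim05}, the same is true of $K_\zeta$ in the Schatten class of order $m$.

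For integers $n\ge m$ the holomorphic function $\tr K_\zeta^n$ does not depend on $\Re\zeta$, because translations are unitary and commute with the Laplacian. It is therefore constant, and equal to zero. By Lidskii's theorem all power sums of order $n\ge m$ of the eigenvalues of $K_0$ vanish, so $K_0$ has no non-zero eigenvalue. If $H(\beta V)u=zu$, then $f=(-\Delta-z)u$ satisfies $K_0f=f$. Hence $u=0$.

\subsection{Details on Example~\ref{ex:two}}\label{sec:ex2}
Let $\rho_\epsilon\ge0$ be a standard mollifier supported in $(-\epsilon,\epsilon)$, $\epsilon<\frac12$, and put
\[
V^\epsilon(x):=\sqrt2\,\big(e^{i\theta}\rho_\epsilon(x)+e^{-i\theta}\rho_\epsilon(x-1)\big).
\]
Let $u$ be the solution of $-u''-V^\epsilon u=-\kappa^2u$ that equals $e^{\kappa x}$ for $x<-1$. For $\Re\kappa>0$, the number $-\kappa^2$ is an eigenvalue if and only if the entire function
\[
f_\epsilon(\kappa):=e^{-2\kappa}\big(u'(2)+\kappa u(2)\big)
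\]
vanishes. By \cite{AAD}, such a zero satisfies $|\kappa|\le\frac12\|V^\epsilon\|_{L^1}=\sqrt2$.

The Volterra equation for $u$ shows that, as $\epsilon\to0$, $f_\epsilon$ converges locally uniformly to the corresponding function for two point interactions. With $\zeta=2\kappa$, this function is
\[
f_0=\zeta-2\sqrt2\cos\theta+2\int_0^1e^{-\zeta y}\dd y .
\]
Let $\Re\zeta\ge0$. If $\Im\zeta\neq0$, the imaginary part of the last term is strictly smaller in modulus than $2|\Im\zeta|\int_0^1y\dd y=|\Im\zeta|$, so $f_0\ne0$. If $\zeta\ge0$, then $e^{-\zeta y}\ge1-\zeta y$ gives $f_0\ge2-2\sqrt2\cos\theta>0$. Thus $f_0$ has no zero in the compact set $\{\Re\kappa\ge0,\ |\kappa|\le\sqrt2\}$, and neither has $f_\epsilon$ for small $\epsilon$.

\appendix

\section{}

\subsection{The trace identity for matrices}
See \cite{Long} for the following comparison and for further consequences. We write $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/(2i)$.

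\begin{proposition}\label{prop:matrix}
Let $T$ be a complex $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$. There is an integrable function $w\ge0$ on $\C$, vanishing outside the numerical range of $T$, such that for all $s,a\in\R$
\[
\tr(\Re T+s\Im T+a)_-^2=\sum_{j=1}^n(\ell_s(\lambda_j)+a)_-^2+\frac{1+s^2}\pi\int_{\{\ell_s<-a\}}w .
\]
\end{proposition}

\begin{proof}
For $z$ different from the eigenvalues put $D_z(\zeta):=\det\big(T-z+\zeta(T-z)^*\big)$ and
\[
w(z):=\frac1\pi\int_{-\pi/2}^{\pi/2}\log|D_z(e^{2i\chi})|\dd\chi-\log|D_z(0)| .
\]
By Jensen's formula $w(z)\ge0$, with equality if $D_z$ has no zero in the open unit disc. The latter is the case when $z$ lies outside the numerical range, since $c+\zeta\bar c\neq0$ for $c\neq0$ and $|\zeta|<1$. The definition of $w$ commutes with translations and rotations of $T$ and $z$.

We claim that
\begin{equation}\label{eq:line}
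\int_\R w(iy)\dd y=\pi\Big(\tr|\Re T|-\sum_j|\Re\lambda_j|\Big).
\end{equation}
Let $a_j(\chi)$ be the ordered eigenvalues of $\Re(e^{-i\chi}T)$; they are continuous in $\chi$. We have
\[
|D_{iy}(e^{2i\chi})|=\prod_j|2(a_j(\chi)-y\sin\chi)|,\qquad\int_{-\pi/2}^{\pi/2}\log|2\sin\chi|\dd\chi=0,
\]
and hence
\[
w(iy)=\sum_j\Big(\frac1\pi\int_{-\pi/2}^{\pi/2}\log\Big|1-\frac{a_j(\chi)}{y\sin\chi}\Big|\dd\chi-\log\Big|1-\frac{\lambda_j}{iy}\Big|\Big).
\]
Integrate over $|y|<Y$ and let $Y\to\infty$. The integral of $\log|1-\lambda_j/(iy)|$ tends to $\pi|\Re\lambda_j|$. For the other term we use the even function
\[
h(u):=\int_{-1}^1\log\Big|1-\frac uy\Big|\dd y=(1+u)\log|1+u|+(1-u)\log|1-u|,
\]
which satisfies $|h(u)|\le C\log(1+u^2)$. By Fubini's theorem and the substitution $\chi=\sigma/Y$, the integral of that term equals
\[
\frac1\pi\int_{-\pi Y/2}^{\pi Y/2}h\Big(\frac{a_j(\sigma/Y)}{Y\sin(\sigma/Y)}\Big)\dd\sigma .
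\]
The integrand is dominated by $C\log(1+C\sigma^{-2})$. So this expression converges to
\[
\frac{|a_j(0)|}\pi\int_\R\frac{h(u)}{u^2}\dd u=\frac{|a_j(0)|}\pi\int_\R\log\Big|\frac{1+u}{1-u}\Big|\frac{\mathrm du}u=\pi|a_j(0)|,
\]
and \eqref{eq:line} follows.

Apply \eqref{eq:line} to $T-x$, $x\in\R$. Since $|u|=u+2u_-$ and $\tr\Re T=\sum_j\Re\lambda_j$, we obtain
\[
\int_\R w(x+iy)\dd y=2\pi\Big(\tr(\Re T-x)_--\sum_j(\Re\lambda_j-x)_-\Big).
\]
In particular, $w$ is integrable. Integration over $x<-a$ proves the assertion for $s=0$. The general case follows by considering the rotated matrix $(1-is)T/\sqrt{1+s^2}$.
\end{proof}

\subsection{Galerkin approximation}
The following fact is standard. We include the proof for completeness.

\begin{lemma}\label{lem:galerkin}
Let $T_n$ be as in the proof of Proposition~\ref{prop:identity}. Then the counting measures of the eigenvalues of $T_n$ converge vaguely on $\Omega$ to the counting measure of the $\lambda_j(V)$.
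\end{lemma}

\begin{proof}
For $z\in\Omega$ let $G(z)=(-\Delta-z)^{-1}:H^{-1}\to H^1$, and let $G_n(z):H^{-1}\to X_n$ be its Galerkin approximation. We have
\[
\big|\|\nabla u\|_{L^2}^2-z\|u\|_{L^2}^2\big|\ge c\|u\|_{H^1}^2
\]
locally uniformly in $z\in\Omega$. By C\'ea's lemma, $G_n(z)\to G(z)$ strongly and locally uniformly in $z$. The same holds for the adjoints $G_n(\bar z)$. As $V:H^1\to H^{-1}$ is compact, $G_nV\to GV$ and $G_nVG_n\to GVG$ in norm.

Let $\Gamma\subset\Omega$ be a compact set that contains no $\lambda_j(V)$. By the Fredholm alternative, $1-G(z)V$ is invertible in $H^1$ for $z\in\Gamma$. So is $1-G_n(z)V$ for large $n$, and then $T_n$ has no eigenvalue in $\Gamma$. Moreover, if $\Pi_n$ is the orthogonal projection of $L^2$ onto $X_n$, then
\[
(T_n-z)^{-1}\Pi_n-G_n(z)=(1-G_n(z)V)^{-1}G_n(z)VG_n(z)
\]
converges in the operator norm of $L^2$ to $(H(V)-z)^{-1}-G(z)$, uniformly on $\Gamma$.

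Now let $\Gamma$ be a small circle around an eigenvalue of $H(V)$. The integrals of $G_n$ and $G$ over $\Gamma$ vanish, so the Riesz projections converge in norm. Their ranks therefore agree for large $n$.
\end{proof}

\subsection{Tools from complex analysis}
We use three classical results; see \cite[Chaps.~1, 5, 9]{Boas}. The first combines the theorems of Phragm\'en--Lindel\"of and Liouville, the second is due to P\'olya, and the third to Carlson.

\begin{lemma}\label{lem:entire}
\begin{enumerate}
\item Let $f$ be entire of exponential type. If $f(\tau)=O(|\tau|^q)$ along finitely many rays that divide $\C$ into sectors of opening less than $\pi$, then $f$ is a polynomial of degree at most $q$.
\item Let $f\neq0$ be entire of exponential type. There is a non-empty compact convex set $K\subset\C$ such that
\[
\limsup_{r\to\infty}r^{-1}\log|f(r\tau)|=\max_{k\in K}\Re(k\tau),\qquad\tau\in\C\setminus\{0\}.
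\]
\item Let $f$ be holomorphic in a half-plane $\Re\zeta>p$, with $|f(\zeta)|\le Ce^{C\Re\zeta+c|\Im\zeta|}$ for some $c<\pi$. If $f$ vanishes at all sufficiently large integers, then $f=0$.
\end{enumerate}
\end{lemma}

\end{document}
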